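# Multigrid Sampling of Coulomb Path Integrals with a Convergence Rate Independent of Mesh and Temperature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Path integral Monte Carlo for atoms faces two obstacles. Local updates suffer critical slowing down (CSD) as the time step $\tau$ decreases, and the attractive Coulomb singularity makes the primitive action collapse. Bai [1] treated both for hydrogen, using the potential $-1/r+A\tau^2/r^4$ and a Metropolis multigrid V(1,1) cycle with linear interpolation. That work followed [2,3]. Its evidence is numerical: the decorrelation times of three observables stayed bounded for paths of 128 to 2048 points.

The existing theory does not cover this problem. The mesh-independent analysis of multigrid Monte Carlo by Kazashi, Müller and Scheichl [4] is for Gaussian measures. Dimension-free rates for other path samplers assume a locally Lipschitz action [5], a weight bounded above [6], or a potential that is convex up to a bounded term [7]. Coulomb attraction satisfies none of these uniformly in $\tau$. The nonconvex rate in [7] also decays exponentially with the inverse temperature $\beta$. For event-chain Monte Carlo, $O(N^{3/2})$ work per independent path of $N$ points has recently been measured on oscillators [8].

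Regularized Coulomb actions are proposed in [9–11]. The pair action, built from two-body density matrices, is exact for hydrogen and is regarded as second order for larger systems [12]. Second order is proved for nonsingular potentials in [13].

Three results are proved here.

*(1)* An explicit effective potential, used in the primitive action, gives the ground-state energy of atoms and molecules with error $O(\tau^2)$ (Sec. 2). This matches the order attributed to the pair action, with a closed-form potential that depends on one path point.

*(2)* The Metropolis V-cycle of [1] has no CSD (Secs. 3 and 4.1). This is the main result. It holds for every square-integrable observable, in every dimension, and for singularities $r^{-s}$ of either sign with $s<2$. No convexity, smoothness or weak coupling is assumed. In a harmonic trap the rate is also independent of $\beta$. An effectively independent path therefore costs $O(N\log N)$ operations. This appears to be the first mesh-independent convergence theorem for a Metropolis V-cycle with a non-Gaussian action.

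*(3)* For hydrogen, staging at random positions needs at least $cN^2/\log^2N$ operations per relaxation time, however its chain length is tuned (Sec. 4.2).

The constants are not optimized and depend on the number of particles. Fermionic antisymmetry is not imposed, and no simulations are reported.

## 2. Path integral formulation for Coulomb systems

Let $x\in\mathbb R^d$ collect the electron coordinates, with the nuclei fixed at distinct points. In atomic units,
$$H=K+V,\qquad K=-\tfrac12\nabla^2,\qquad V=\sum_k q_k/r_k,\qquad r_k=|\mathbf r_k| .$$
For an electron $a$ and a nucleus of charge $Z$ at $\mathbf R$, set $\mathbf r_k=\mathbf x_a-\mathbf R$ and $q_k=-Z$. For two electrons, set $\mathbf r_k=(\mathbf x_a-\mathbf x_{a'})/\sqrt2$ and $q_k=1/\sqrt2$. Each $\mathbf r_k$ thus consists of three orthonormal coordinates. Hydrogen has a single term, with $q=-1$.

With $\rho_k=r_k/\sqrt\tau$, define
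$$U=\sum_kU_k,\qquad U_k=\frac{q_k}{\sqrt\tau}\,u(\rho_k)+b\,q_k^2e^{-\rho_k^2},\qquad u(\rho)=\frac{\operatorname{erf}\rho}{\rho}+\frac{e^{-\rho^2}}{\sqrt\pi},\tag{2.1}$$
where, with $\zeta$ the Riemann zeta function,
$$b=\frac{2\sqrt2}{\pi}\Big(Z_0+\frac7{16}\Big)\approx-0.253,\qquad Z_0=-2\zeta(-\tfrac12)+\zeta(\tfrac12)+\tfrac18\zeta(\tfrac32).\tag{2.2}$$
Since $U=O(\tau^{-1/2})$, we have $\tau|U|\le1$ for small $\tau$. The effective potential $W$ is then defined by
$$e^{-\tau W}=\frac{1-\tau U/2}{1+\tau U/2}.\tag{2.3}$$
Potentials of error-function-plus-Gaussian shape are known in electronic structure theory [14,15]. Cancelling cutoff errors by a short-range term is the idea of [16]. Here the cancellation includes the time-step error.

A closed path $x_0,\dots,x_{N-1}$, with $x_N=x_0$ and $\beta=N\tau$, has the action
$$S=S_0+\tau\sum_iW(x_i),\qquad S_0=\frac1{2\tau}\sum_i|x_{i+1}-x_i|^2+\frac{\omega^2\tau}2\sum_i|x_i|^2+\frac\lambda2|x_0|^2 .\tag{2.4}$$
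Its law is $\mu\propto e^{-S}$. If $\omega=\lambda=0$, as in [1], this cannot be normalized because the atom can ionize. Two remedies are considered:

- **(a)** a trap, $\omega>0$ and $\lambda=0$, as in [11];
- **(b)** a tether on one point, $\omega=0$ and $\lambda>0$, which leaves the Hamiltonian unchanged.

## 2.1 Accuracy of the formulation

The ground-state energy $E_\tau$ of the discretized theory without a trap is defined by
$$e^{-\tau E_\tau}=\big\|e^{-\tau W/2}e^{-\tau K}e^{-\tau W/2}\big\| .$$

**Theorem 1.** *If the bottom $E_0$ of the spectrum of $H$ is an isolated eigenvalue, then $E_\tau=E_0+O(\tau^2)$ as $\tau\to0$.*

*Proof.* The eigenvalue $E_0$ is negative and simple. Its normalized eigenfunction $\psi$ decays exponentially [17], and $|\nabla\psi(x)|\le C\sup_{|y-x|\le1}|\psi(y)|$ [18]. Hence $|\psi|+|\nabla\psi|\le Ce^{-c|x|}$.

The marginal density of $\psi^2$ in $\mathbf r_k$ is therefore Lipschitz. Call its value at the origin $m_k$. Whenever $(1+\rho)F$ is integrable on $\mathbb R^3$,
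$$\int F(\rho_k)\psi^2\,dx=\tau^{3/2}m_k\int_{\mathbb R^3}F+O(\tau^2).\tag{2.5}$$
If $F$ is bounded and rapidly decreasing and $j\ne k$, then
$$\int|F(\rho_k)|\,(1+1/r_j)\,e^{-c|x|}dx=O(\tau^{3/2}).\tag{2.6}$$
This holds because either $\mathbf r_j$ and $\mathbf r_k$ are independent coordinates, or they differ by a nonzero constant.

*Step 1: an exact reformulation.* Let $E$ range over a compact interval of negative numbers around $E_0$. Put
$$A=K-E,\qquad \sigma(s)=\tfrac12\coth\tfrac s2-\tfrac1s,\qquad D=\tau\sigma(\tau A).$$
For $s\ge0$ we have $0\le\sigma\le\frac12$ and $0<\sigma'\le\frac1{12}$.

The inequality $E\le E_\tau$ is equivalent to $e^{-\tau A}\le e^{\tau W}$. Adding 1 to both sides and inverting shows that it is equivalent to $\tanh(\tau A/2)+\tanh(\tau W/2)\ge0$. By (2.3), this reads
$$(A^{-1}+D)^{-1}+U\ge0 .$$
In Fourier variables one checks that $\langle v,(A^{-1}+D)^{-1}v\rangle$ is the minimum of $\langle f,Af\rangle+\langle y,D^{-1}y\rangle$ over $f+y=v$. Add $\langle f+y,U(f+y)\rangle$ and minimize over $y$ at fixed $f$. This gives
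$$E\le E_\tau\iff H_E\ge E,\qquad H_E=K+U-UD'U,\qquad D'=(D^{-1}+U)^{-1}.$$
It suffices to show that $\inf\operatorname{spec}H_E=E_0+O(\tau^2)$, uniformly in $E$.

Put $D_0=\tau\sigma(\tau K)$. Since $D^{-1}\ge2/\tau$ and $\sigma$ is Lipschitz,
$$(1-C\sqrt\tau)D\le D'\le(1+C\sqrt\tau)D,\qquad\|D-D_0\|\le C\tau^2.\tag{2.7}$$

*Step 2: a trial function.* Let $\operatorname{ierfc}\rho=\int_\rho^\infty\operatorname{erfc}$. In three dimensions, $\frac12\nabla^2\operatorname{ierfc}=u-1/\rho$. Set
$$\chi=\sqrt\tau\sum_kq_k\operatorname{ierfc}\rho_k,\qquad\phi=e^\chi\psi,\qquad B=b\sum_kq_k^2e^{-\rho_k^2}.$$
Then $\frac12\nabla^2\chi=U-V-B$, so
$$g:=(K+U-E_0)\phi=e^\chi\big(B\psi-\nabla\chi\cdot\nabla\psi-\tfrac12|\nabla\chi|^2\psi\big).$$
In particular $|g|\le Ce^{-c|x|}\sum_ke^{-\rho_k^2}$. Replacing $e^{2\chi}$ by 1 in $\langle\phi,g\rangle$ therefore costs $O(\tau^2)$. Integration by parts gives
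$$-\int\psi\nabla\chi\cdot\nabla\psi=\int\chi\big(|\nabla\psi|^2+2(V-E_0)\psi^2\big).$$
By (2.6), the terms containing $|\nabla\psi|^2$, $E_0$, or two different indices are $O(\tau^2)$. For the cross terms of $|\nabla\chi|^2$, use $\operatorname{erfc}\rho_j\le C\sqrt\tau/r_j$. With $M=\sum_kq_k^2m_k$, (2.5) now gives
$$\langle\phi,g\rangle=\tau^{3/2}M\int_{\mathbb R^3}\Big(be^{-\rho^2}+\frac{2\operatorname{ierfc}\rho}\rho-\frac{\operatorname{erfc}^2\rho}2\Big)+O(\tau^2).$$
The integrals needed are
$$2\int_0^\infty\!\rho\operatorname{ierfc}\rho\,d\rho=\int_0^\infty\!\rho^2\operatorname{erfc}\rho\,d\rho=\frac1{3\sqrt\pi},\qquad\int_0^\infty\!\rho^2\operatorname{erfc}^2\rho\,d\rho=\frac{8-5\sqrt2}{12\sqrt\pi}.$$
Thus
$$\langle\phi,g\rangle=\tau^{3/2}M\big(b\pi^{3/2}+\tfrac56\sqrt{2\pi}\big)+O(\tau^2).\tag{2.8}$$

*Step 3: the time-step term.* The function $\frac12-\sigma(|p|^2/2)$ is a smooth symbol of order $-2$. It is therefore the Fourier transform of an even kernel $w$ with $\int(1+|z|^2)|w|<\infty$ and $\int w=\frac12$. With $x'=x+\sqrt\tau z$, we have $D_0f(x)=\tau\int w(z)[f(x)-f(x')]\,dz$. Symmetrizing,
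$$\langle U\phi,D_0U\phi\rangle-\int U\phi^2D_0U=\frac\tau2\iint w(z)U(x)U(x')\,[\phi(x)-\phi(x')]^2\,dx\,dz .$$
The right side is $O(\tau^2)$. To see this, use $2|U(x)U(x')|\le U(x)^2+U(x')^2$ and write the difference of $\phi$ as a line integral of its gradient. Then note that $\sup_y\int U(x)^2|\nabla\phi(x+y)|^2dx\le C$, because $|U|\le C\sum_k1/r_k$.

With $s=|p|^2/2$, the three-dimensional Fourier transform of $u$ is $(2\pi/s)(1+s/2)e^{-s/2}$. Since $\sigma(s)/s$ is smooth, $F_1=\sigma(K)u$ is a Schwartz function. So is $F_2=\sigma(K)e^{-\rho^2}$, and
$$D_0U_k=q_k\sqrt\tau\,F_1(\rho_k)+bq_k^2\tau F_2(\rho_k).$$
By (2.5)–(2.7),
$$\langle U\phi,D'U\phi\rangle=\tau^{3/2}M\,\mathcal I+O(\tau^2),\tag{2.9}$$
where Parseval's identity gives
$$\mathcal I=\int_{\mathbb R^3}uF_1=2\sqrt2\int_0^\infty s^{-3/2}(1+s/2)^2e^{-s}\sigma(s)\,ds .$$
Writing $\sigma=\frac12+(e^s-1)^{-1}-1/s$ yields
$$\int_0^\infty s^{z-1}e^{-s}\sigma(s)\,ds=\Gamma(z)\Big(\zeta(z)-\frac12-\frac1{z-1}\Big).$$
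This holds for $\operatorname{Re}z>1$, and by analytic continuation for $\operatorname{Re}z>-1$. Taking $z=-\frac12,\frac12,\frac32$ gives $\mathcal I=2\sqrt{2\pi}\,(Z_0+\frac{41}{48})$. By (2.2), the leading terms of (2.8) and (2.9) are equal. Hence
$$\langle\phi,(H_E-E_0)\phi\rangle=O(\tau^2),$$
which proves the upper bound on $\inf\operatorname{spec}H_E$.

*Step 4: the lower bound.* Hardy's inequality $\|f/r_k\|\le2\|\nabla f\|$ and the pointwise bound on $g$ give $|\langle f,g\rangle|\le C\tau^{5/4}\|\nabla f\|$. Hardy's inequality also gives $\langle Uf,D'Uf\rangle\le C\tau\|\nabla f\|^2$. By Cauchy–Schwarz and (2.9), it follows that
$$|\langle f,(H_E-E_0)\phi\rangle|\le C\tau^{5/4}\|\nabla f\| .$$
Moreover $|U-V|\le C\sqrt\tau\sum_kr_k^{-2}$, so $\pm(H_E-H)\le C\sqrt\tau K$. Since $E_0$ is simple and isolated and $\|\phi-\psi\|\to0$, for small $\tau$ and all $f\perp\phi$ we get $\langle f,(H_E-E_0)f\rangle\ge c\|f\|_{H^1}^2$. For $v=t\phi+f$, therefore,
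$$\langle v,(H_E-E_0)v\rangle\ge-C\tau^2t^2-C\tau^{5/4}|t|\,\|f\|_{H^1}+c\|f\|_{H^1}^2\ge-C\tau^2\|v\|^2.\qquad\blacksquare$$

## 3. Multigrid algorithm

The algorithm is the unigrid scheme of [1]. Let $N=n2^L$ with $n\ge4$. Level $l=0,\dots,L$ consists of the indices divisible by $2^l$ and has mesh size $h_l=2^l\tau$. The coarsest mesh $h_L=h_*$ is held fixed. Thus $L\to\infty$ is the continuum limit, and $n=\beta/h_*\to\infty$ is the limit of zero temperature.

The update at a point $j$ of level $l$ proposes $x\to x+v$, where
$$v_i=\delta_l\,\xi\,\big(1-|i-j|/2^l\big)_+ .\tag{3.1}$$
Here $\xi$ is uniform on $[-1,1]^d$, and distances are measured around the ring. The proposal is accepted with probability $\min(1,e^{S(x)-S(x+v)})$.

A *sweep* updates each point of a level once, in any fixed order. A *cycle* sweeps levels $0,1,\dots,L$ in turn, and then performs any fixed sequence of further updates. The V(1,1) cycle is an example, and costs $O(N(L+1))$ operations.

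From now on $W$ is any measurable function, possibly depending on $\tau$. Assume that for some $\kappa\ge1$ and $0<\theta\le1$,
$$\tau|W|\le\kappa,\qquad\sup_y\mathbb E\,|W(y+\sqrt t\,Y)|\le\kappa\,t^{\theta-1}\quad(0<t\le1),\tag{3.2}$$
where $Y$ is a standard Gaussian vector. Assume also that the step sizes satisfy
$$\kappa^{-1}\le\delta_l/\sqrt{h_l}\le\kappa .\tag{3.3}$$

The second part of (3.2) holds with $\theta=1-s/2$ whenever $|W|\le C(1+\sum_kr_k^{-s})$ and $0\le s<2$. So (2.3) qualifies, with $s=1$. The potential of [1] qualifies once its repulsive term is capped at any fixed multiple of $1/\tau$, because $\min(1/\tau,\tau^2/r^4)\le r^{-4/3}$. Condition (3.3) is the scaling that tuning produced on the fine levels in [1].

## 4. Convergence rates

The multigrid cycle is analysed in Sec. 4.1, and staging is compared with it in Sec. 4.2. Unless otherwise indicated, norms are those of $L^2(\mu)$.

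## 4.1 Multigrid results

**Theorem 2.** *Assume (3.2) and (3.3), and let $P$ be the transition operator of a cycle. There is $c>0$ such that*
$$\|Pf\|\le(1-c)\|f\|\qquad\text{for every }f\in L^2(\mu)\text{ of mean zero.}$$
*In case (a), $c$ depends only on $d,\kappa,\theta,h_*,\omega$, and so is independent of both $\tau$ and $\beta$. In case (b), it depends only on $d,\kappa,\theta,h_*,\lambda,n$. In particular, every observable has integrated decorrelation time $\tau_{int}\le1/c$.*

The proof shows that the descending pass controls the variance of $f$ on arcs of doubling length. The factors lost at the successive doublings have a bounded product. The constants $c,C$ depend only on the parameters listed in the theorem.

For an arc $J$ of the ring, let $\mathsf E_J$ denote conditional expectation given all points not strictly inside $J$. Put $Q_J=1-\mathsf E_J$. Both are orthogonal projections. A *cell* of level $l$ is the arc between two consecutive points of that level.

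For a point $j$ of the level under discussion, let $I_j$ be the union of its two cells, and let $P_j$ be its update. The operator $P_j$ is a self-adjoint contraction. Write $\mathcal E_j(f)=\langle f,(1-P_j)f\rangle$ and $\epsilon_l=h_l^{\theta/4}$.

The operator $\mathsf E_J$ changes only the interior of $J$, by a rule that depends only on the path in $J$. The same is true of $P_j$ and $I_j$. Hence *two such operators commute if their arcs share at most endpoints*.

**Lemma 1.** *Let $J$ be an arc of duration $h=p\tau\le h_*$. Let $\eta$ be the centered Gaussian path on $J$ that vanishes at the ends and is governed by the first two terms of $S_0$. For any deterministic path $y$, put $X=\tau\sum_{0<i<p}|W(y_i+\eta_i)|$. Then $\mathbb EX\le Ch^\theta$, and $\mathbb Ee^{sX}\le C_s$ for each $s>0$, uniformly in $y$.*

*Proof.* On paths vanishing at the ends of a subarc, the trap term is at most $\omega^2h_*^2$ times the kinetic term. So, given $\eta_0,\dots,\eta_i$, a later point $\eta_k$ is an isotropic Gaussian of variance at least $c\tau\min(k-i,p-k)$. The supremum in (3.2) is nonincreasing in $t$. Hence, for $i<i'<p$,
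$$\mathbb E\Big[\tau\sum_{i<k\le i'}|W(y_k+\eta_k)|\;\Big|\;\eta_0,\dots,\eta_i\Big]\le C\big((i'-i)\tau\big)^\theta .$$
This contains the first claim.

The second claim follows by Khasminskii's argument (see [17]). Write $e^{s\tau|W(y_k+\eta_k)|}=1+a_k$. Since $\tau|W|\le\kappa$, we have $a_k\le C_s\tau|W(y_k+\eta_k)|$. On a piece of $J$ of duration at most some $h'=h'(s)>0$, the conditional expectation of the sum of the remaining $a_k$ is at most $\frac12$. Expand $\prod(1+a_k)$ over this piece and condition successively. Its conditional expectation is at most $\sum_{m\ge0}2^{-m}=2$. If $\tau\le h'$, a bounded number of such pieces covers $J$. Otherwise $p$, and hence $X$, is bounded. $\blacksquare$

By Lemma 1 and Jensen's inequality, the weight of any cell satisfies, uniformly in $y$,
$$c\le\mathbb E\exp\Big(-\tau\sum_{0<i<p}W(y_i+\eta_i)\Big)\le C.\tag{4.1}$$

**Lemma 2.** *If $\Delta=\|g\|^2-\|P_jg\|^2$, then $\mathcal E_j(g)\le2\Delta$ and $\|(1-P_j)g\|\le2\sqrt\Delta$.*

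*Proof.* We use the level-set decomposition familiar from [19]. Restrict to one of the $d$-dimensional affine subspaces along which the update moves. There the target has a density $\pi$, and the proposal increment has a density $q$. Dropping the nonnegative contribution of rejections,
$$\langle g,P_jg\rangle\ge\iint q(y-y')\min(\pi(y),\pi(y'))\,g(y)g(y')\,dy\,dy'=\int_0^\infty\!\!\int g_t\,(q*g_t)\,dy\,dt,$$
where $g_t=g1_{\{\pi>t\}}$. The Fourier transform of $q$ is a product of factors $\sin z/z$, so it exceeds $-\frac12$. Hence $P_j\ge-\frac12$. The claims follow from $1-P_j\le2(1-P_j^2)$ and $(1-P_j)^2\le2(1-P_j)$. $\blacksquare$

**Lemma 3.** *Let $j$ be a point of level $l$, with cells $J$ and $J'$. Let $\mathsf E$ be $\mathsf E_J$, $\mathsf E_{J'}$ or $\mathsf E_J\mathsf E_{J'}$, and suppose $f=\mathsf Ef$. Then*
$$\|(1-\mathsf E)P_jf\|\le C\epsilon_l\,\mathcal E_j(f)^{1/2}.\tag{4.2}$$
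*If $\mathsf E=\mathsf E_J\mathsf E_{J'}$, then also*
$$\|Q_{I_j}f\|^2\le C\,\mathcal E_j(f).\tag{4.3}$$

*Proof.* Call the points averaged by $\mathsf E$ *free*, and let $\Phi$ be the sum of $\tau W(x_i)$ over them. Write $x=\bar x+\eta$, where $\bar x$ minimizes $S_0$ over the free points with the others fixed. The conditional law of $\eta$ is a Gaussian law $\mathbb E_0$, as in Lemma 1 on each cell, reweighted by $e^{-\Phi(x)}$.

Fix $\xi$. The increment $v$ is linear on each cell and $\eta$ vanishes at the cell ends, so their kinetic cross term is zero. This is where linear interpolation is used. Consequently $S(x+v)-S(x)=R_0+R$, where $R_0$ does not depend on $\eta$ and
$$R=\omega^2\tau\sum_i\eta_i\cdot v_i+\Phi(x+v)-\Phi(x).$$
Under $\mathbb E_0$, the first term is a centered Gaussian with standard deviation $O(h_l^2)$. Lemma 1, (4.1) and Cauchy–Schwarz give
$$\mathsf E(e^{|R|}-1)\le C\,\mathbb E_0\big[|R|e^{|R|+|\Phi|}\big]\le C(\mathbb E_0|R|)^{1/2}\big(\mathbb E_0e^{3|R|+2|\Phi|}\big)^{1/2}\le C\epsilon_l^2 .$$
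Let $\alpha=\min(1,e^{-R_0-R})$ and $\alpha_0=\min(1,e^{-R_0})$. Since $e^{-|R|}\alpha_0\le\alpha\le e^{|R|}\alpha_0$, we obtain
$$\mathsf E|\alpha-\alpha_0|\le C\epsilon_l^2\alpha_0,\qquad\mathsf E\alpha\ge\alpha_0e^{-\mathsf E|R|}\ge c\alpha_0 .\tag{4.4}$$

The difference $\partial f=f(x+v)-f(x)$ does not depend on $\eta$. Also $P_jf=f+\mathbb E_\xi[\alpha\,\partial f]$ and $\mathcal E_j(f)=\frac12\mathbb E_\mu\mathbb E_\xi[\alpha(\partial f)^2]$. Therefore
$$(1-\mathsf E)P_jf=(1-\mathsf E)\,\mathbb E_\xi[(\alpha-\alpha_0)\partial f].$$
Since $|\alpha-\alpha_0|\le1$, its squared norm is at most $\mathbb E_\mu\mathbb E_\xi[|\alpha-\alpha_0|(\partial f)^2]$. By (4.4), this is at most $C\epsilon_l^2\mathcal E_j(f)$, which proves (4.2).

For (4.3), fix all points not strictly inside $I_j$. Then $f$ depends only on $y=x_j$. The quadratic function $s(y)=S_0(\bar x)$ has a scalar Hessian between $2/h_l$ and $C/h_l$. By (4.1) and $\tau|W|\le\kappa$, the law of $y$ is within constant factors of the Gaussian law proportional to $e^{-s(y)}$.

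Let $\bar v$ be defined from $v$ as $\bar x$ is from $x$. Then
$$S_0(\bar x+v)=s(y+\delta_l\xi)+S_0(v-\bar v),\qquad S_0(v-\bar v)\le S_0(v)\le C.$$
Hence $R_0\le s(y+\delta_l\xi)-s(y)+C$.

Now standardize $y$. By (4.4) and (3.3), the conditional Dirichlet form dominates a constant times that of a single fixed chain. This chain is the Metropolis walk for the standard Gaussian on $\mathbb R^d$, with steps uniform in a fixed small ball. It is geometrically ergodic [20] and reversible, so it has a spectral gap [21]. Averaging the resulting variance bound over the fixed points gives (4.3). $\blacksquare$

The last lemma concerns the coarsest grid. Bounds of this type for diffusion dynamics on one-dimensional lattices appear in [22].

**Lemma 4.** *For every $g$, $\operatorname{Var}g\le C\sum_j\|Q_{I_j}g\|^2$, where $j$ runs over level $L$.*

*Proof.* Let $\Pi$ be the product of $\mathsf E_J$ over the coarsest cells. Then
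$$\|g-\Pi g\|^2\le\sum_J\|Q_Jg\|^2\le\sum_j\|Q_{I_j}g\|^2,$$
and $\Pi$ commutes with each $Q_{I_j}$. So it suffices to treat functions of the coarse values $y_1,\dots,y_n$. On such functions, $\mathsf E_{I_j}$ averages over a single coarse value.

By (4.1), the law of $y$ is a nearest-neighbor Gaussian law times $\prod_k\varphi_k(y_k,y_{k+1})$, up to normalization, with $c\le\varphi_k\le C$. The Gaussian action is the minimum of $S_0$ given $y$. It lies between $c\sum|y_k|^2$ and $C\sum|y_k|^2$. The upper bound follows by linear interpolation. In case (a), the lower bound follows from the inequality
$$|y_k|^2\le\frac{2\tau}{h_*}\sum|x_i|^2+\frac{2h_*}\tau\sum|x_{i+1}-x_i|^2$$
on each cell. In case (b), it follows from the tether, with $c$ depending on $n$.

*Bounded blocks.* For a Gaussian law, the variance of a function is at most the condition number of the precision matrix times the sum of its mean single-site conditional variances [23]. A density bounded above and below changes both sides by bounded factors. So the desired inequality holds for any $m$ coarse sites, given the others, with a constant $C_m$. This settles case (b), and case (a) for bounded $n$.

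*Decay of correlations in case (a).* Fix the two end values of an arc of any length. Center and standardize its interior coarse values with respect to their conditional Gaussian law. Under that law they form a Markov chain $z_k$ with standard Gaussian marginal $\gamma$. Its neighbor correlations are bounded away from $\pm1$, by the bound on the condition number. In this part of the proof, norms refer to $\gamma$.

Choose a fixed $r$ so large that the $r$-step transition density $M$, taken relative to $\gamma$, satisfies
$$|\log M(z,z')|\le C+\varepsilon(|z|^2+|z'|^2),\qquad\varepsilon=1/100,\tag{4.5}$$
and the $r$-step correlation is at most $3^{-1/2}$ in absolute value. By Nelson's hypercontractivity theorem [24], $M$ is then a contraction from $L^2$ to $L^4$.

Let $G_k(z)$ and $F_k(z)$ be the Gaussian conditional expectations, given $z_k=z$, of $\prod_{i\ge k}\varphi_i$ and $\prod_{i<k}\varphi_i$. Since $cMG_{k+r}\le G_k\le CMG_{k+r}$, Hölder's inequality gives
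$$t_k:=\frac{\|G_k\|_2}{\|G_k\|_1}\le\Big(\frac{\|G_k\|_4}{\|G_k\|_1}\Big)^{2/3}\le(Ct_{k+r})^{2/3}.$$
Within $r$ steps of the right end, $t_k\le C$ trivially. Hence $t_k$ is bounded for all $k$. The same argument applies to $F_k$.

Normalize $F=F_k$ and $G=G_{k+r}$ to have integral 1. By Cauchy–Schwarz,
$$\int e^{|z|^2/5}(F+G)\,d\gamma\le C.\tag{4.6}$$
The true joint law of $(z_k,z_{k+r})$ is proportional to $F(z)\tilde M(z,z')G(z')\,d\gamma\,d\gamma$, where $\tilde M$ also satisfies (4.5). By (4.6) and Jensen's inequality, its normalizing constant lies in $[c,C]$, and
$$\Big|\log\int\tilde M(z,z')G(z')\,d\gamma(z')\Big|\le C+\varepsilon|z|^2 .$$
The same bound holds with the roles of the two variables exchanged.

Let $\nu,\nu'$ be the two marginals, and let $p$ be the density of the joint law relative to $\nu\otimes\nu'$. Then $|\log p|\le C+2\varepsilon(|z|^2+|z'|^2)$. Also $\nu\le Ce^{\varepsilon|z|^2}F\gamma$, and similarly for $\nu'$. Since $9\varepsilon<\frac15$, (4.6) gives
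$$\iint(p^4+p^{-1})\,d\nu\,d\nu'\le C .$$

The kernel $p$ is thus Hilbert–Schmidt. So the maximal correlation $\varrho$ between $z_k$ and $z_{k+r}$ is attained by functions $f,f'$ of mean 0 and variance 1, with $\varrho f=\int pf'\,d\nu'$. If $\varrho\ge\frac12$, then $\int f^4d\nu\le C$, and therefore $\int|f|\,d\nu\ge c$. It follows that
$$c\le\iint|f(z)-f'(z')|\,d\nu\,d\nu'\le(2-2\varrho)^{1/2}\Big(\iint p^{-1}d\nu\,d\nu'\Big)^{1/2}.$$
Hence $\varrho\le1-c$. The true law is also a Markov chain, along which maximal correlations are submultiplicative. So there is a fixed $\ell$ such that sites at distance at least $\ell$ have maximal correlation at most $\frac14$. This holds for every arc and all end values.

*Long rings.* For $n\ge4\ell$, cut the ring into at least four arcs $A_i$, each of between $\ell$ and $2\ell$ cells. Put $Q_i=Q_{A_i\cup A_{i+1}}$. Nonconsecutive $Q_i$ commute. By the Markov property and the correlation bound for the two ends of $A_{i+1}$,
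$$\big\|(1-Q_i)(1-Q_{i+1})-\mathsf E_{A_i\cup A_{i+1}\cup A_{i+2}}\big\|\le\tfrac14 .$$
By the two-projection inequality of [25, Lemma 6.3], this implies $Q_iQ_{i+1}+Q_{i+1}Q_i\ge-\frac14(Q_i+Q_{i+1})$. Hence $(\sum Q_i)^2\ge\frac12\sum Q_i$. The kernel of $\sum Q_i$ consists of the constants, so $\operatorname{Var}g\le2\sum_i\|Q_ig\|^2$. Applying the bound for bounded blocks to each term completes the proof. $\blacksquare$

*Proof of Theorem 2.* Let $T$ be the product of the updates of the descending pass, ordered so that the first update acts on a function first. Then $P=T^*P'$, where $P'$ is a contraction that preserves means. So it suffices to bound $T$ on functions of mean zero.

Starting from $f_0=f$, let $f_l$ and $f_{l+1}$ be the functions before and after the sweep of level $l$. Let $\Delta_j$ be the decrease in squared norm at its update $j$. Put
$$\Delta^{(l)}=\sum_j\Delta_j=\|f_l\|^2-\|f_{l+1}\|^2,\qquad\mathcal V_l(g)=\sum_{\text{cells }J\text{ of level }l}\|Q_Jg\|^2 .$$
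Cells of level 0 have no interior, so $\mathcal V_0=0$.

*(i) A sweep barely increases $\mathcal V_l$.* Only the updates at the two ends of a cell $J$ can fail to commute with $Q_J$. The others cannot increase $\|Q_Jg\|$. If an end update $j$ acts on $g$, then (4.2) and Lemma 2 give
$$\|Q_JP_jg\|\le\|Q_Jg\|+C\epsilon_l\,\mathcal E_j(\mathsf E_Jg)^{1/2}\le(1+C\epsilon_l)\|Q_Jg\|+C\epsilon_l\sqrt{\Delta_j}.$$
Here we used $\mathcal E_j(\mathsf E_Jg)^{1/2}\le\mathcal E_j(g)^{1/2}+\sqrt2\|Q_Jg\|$. Apply this at both ends and square, using $(s+\epsilon t)^2\le(1+\epsilon)(s^2+\epsilon t^2)$. Summing over cells gives
$$\mathcal V_l(f_{l+1})\le(1+C\epsilon_l)\mathcal V_l(f_l)+C\Delta^{(l)}.\tag{4.7}$$

*(ii) The output of a sweep is almost fixed by its updates.* This step follows the proof of the detectability lemma in [26]. Just after update $j$, the current function $g$ satisfies $\|(1-P_j)g\|\le2\sqrt{\Delta_j}$, by Lemma 2. Later updates that are not neighbors of $j$ commute with $P_j$ and do not increase this norm. Each of the two neighbors $j'$ increases it by at most $4\sqrt{\Delta_{j'}}$. Thus
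$$\sum_j\|(1-P_j)f_{l+1}\|^2\le C\Delta^{(l)}.\tag{4.8}$$

*(iii) Merging two cells.* Let $I_j=J\cup J'$ and $\mathsf E=\mathsf E_J\mathsf E_{J'}$. For any $g$, split $Q_{I_j}g$ into the orthogonal parts
$$g_1=(\mathsf E-\mathsf E_{I_j})g,\qquad g_2=(1-\mathsf E)g .$$
Then $\|g_2\|^2\le\|Q_Jg\|^2+\|Q_{J'}g\|^2$. Since $P_j$ fixes $\mathsf E_{I_j}g$,
$$\mathcal E_j(g_1)=\langle g_1,(1-P_j)g\rangle+\langle(1-\mathsf E)P_jg_1,g_2\rangle .$$
The left side is at least $c\|g_1\|^2$ by (4.3). The last term is at most $C\epsilon_l\|g_1\|\|g_2\|$ by (4.2). Hence $\|g_1\|\le C\|(1-P_j)g\|+C\epsilon_l\|g_2\|$, and
$$\|Q_{I_j}g\|^2\le(1+C\epsilon_l^2)\big(\|Q_Jg\|^2+\|Q_{J'}g\|^2\big)+C\|(1-P_j)g\|^2.\tag{4.9}$$

*(iv) Iteration.* For $l<L$, take $g=f_{l+1}$ in (4.9) and sum over the points of level $l$ that are not in level $l+1$. Their arcs $I_j$ are exactly the cells of level $l+1$. With (4.7) and (4.8),
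$$\mathcal V_{l+1}(f_{l+1})\le(1+C\epsilon_l)\mathcal V_l(f_l)+C\Delta^{(l)}.$$
The sum $\sum_l\epsilon_l\le h_*^{\theta/4}/(1-2^{-\theta/4})$ is bounded independently of $L$. Therefore $\mathcal V_L(f_L)\le C\sum_{l<L}\Delta^{(l)}$.

On level $L$, sum (4.9) over all points, and use (4.7) and (4.8) once more. By Lemma 4,
$$\|Tf\|^2\le C\sum_j\|Q_{I_j}Tf\|^2\le C'\sum_{l\le L}\Delta^{(l)}=C'\big(\|f\|^2-\|Tf\|^2\big).$$
Thus $\|Tf\|^2\le\frac{C'}{1+C'}\|f\|^2$. The autocorrelation at lag $k$ is then at most $(1-c)^k$, and summing over $k$ bounds $\tau_{int}$. $\blacksquare$

The equilibration time is also independent of the mesh. Start from the Gaussian law $\mu_0\propto e^{-S_0}$, and put $\Phi=S-S_0$. Conditioning on the coarse values and applying Lemma 1 to each cell gives
$$\|d\mu_0/d\mu\|^2=\mathbb E_{\mu_0}e^{\Phi}\;\mathbb E_{\mu_0}e^{-\Phi}\le C^n .$$
In case (a), therefore, $O(\beta+\log(1/\varepsilon))$ cycles bring the chain within total variation distance $\varepsilon$ of $\mu$, whatever the value of $\tau$.

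## 4.2 Staging algorithm results

A staging move picks an arc of $p$ links uniformly at random, where $2\le p<N$. It proposes a free Brownian bridge for the interior of the arc, and applies the Metropolis test to the nonkinetic part of the action. The move costs of order $p$ operations. If $g_p$ is its spectral gap, the work per relaxation time is of order $p/g_p$.

In [1], staging was tested only with short chains. The following bound allows $p$ to depend on $N$ in any way.

**Theorem 3.** *For hydrogen with the potential (2.3), in case (a) or (b) and at fixed $\beta$, there is $c>0$ such that $p/g_p\ge cN^2/\log^2N$ for all large $N$ and all $p$.*

*Proof.* Put $h=p\tau$. The gap is at most $\mathcal E(f)/\operatorname{Var}f$ for every nonconstant $f$, where $\mathcal E$ is the Dirichlet form of the move.

*Short chains.* Let $f$ be one coordinate of the centroid $N^{-1}\sum_ix_i$. Under $\mu_0$ it is Gaussian. Testing $S_0$ on constant paths shows that its variance is at least $1/(\omega^2\beta+\lambda)$. By Lemma 1, $d\mu/d\mu_0$ is bounded in $L^2(\mu_0)$. Hence $\mu(|f-m|\le t)\le C\sqrt t$ for all $m$ and $t$, and so $\operatorname{Var}f\ge c$.

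For a given arc, let $e(x)$ be the contribution to $f$ of the deviation of $x$ from the straight line on that arc. A move changes $f$ by $e(x')-e(x)$. By detailed balance, accepted transitions are symmetric in $x$ and $x'$. So $\mathcal E(f)\le2\mathbb E\,e(x')^2\le Ch^3$, where the expectation is over the proposed bridge. Thus $g_p\le Ch^3$.

*Long chains.* Let $A$ be the set of paths with $|x_i|\le\sqrt\tau$ for all $i$. The bound on $f$ above shows that $0<\mu(A)\le\frac12$ for large $N$. On $A$, we have $W(x_i)\le-c/\sqrt\tau$.

Apply Lemma 1 to the proposed bridge, with $\omega=0$ and $h_*=\beta$. It shows that a move from any path in $A$ is accepted with probability at most $Ce^{-c(p-1)\sqrt\tau}$. The test function $1_A$ then gives $g_p\le Ce^{-c'h/\sqrt\tau}$.

If $c'h/\sqrt\tau\ge2\log N$, this last bound gives $p/g_p\ge cN^2$. Otherwise the first bound gives $p/g_p\ge c/(\tau h^2)\ge cN^2/\log^2N$. $\blacksquare$

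For smooth potentials, tuned staging and multigrid have both been observed to remove CSD [3]. Theorems 2 and 3 show that Coulomb attraction separates their relaxation costs by a factor of at least $cN/\log^3N$. This comparison concerns the slowest mode, and particular observables may decorrelate faster under staging.
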